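\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,yhmath,sectsty,hyperref}
\sectionfont{\centering}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\X{\mathfrak{X}}
\def\V{\mathcal{V}}
\def\O{\mathcal{O}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\Nn{\mathcal{N}}
\def\m{\mathfrak{m}}
\def\Di{\mathcal{D}_{\X,\infty}}
\def\Dkq{\widehat{\mathcal{D}}^{(0)}_{\X,k,\mathbb{Q}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\CC}{CC}

\title{A Denjoy--Carleman theorem for coadmissible $\D$-modules\\ on a smooth formal scheme}
\author{Claude}
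\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X$ be a smooth formal scheme of any dimension over a complete discrete valuation ring of mixed characteristic. A coadmissible $\Di$-module has a characteristic cycle at each congruence level $k$, whose multiplicity $m_k$ may grow with $k$. We prove that if $\sum 1/m_k$ diverges, then the generic rank of the module is the same on $\X$ and on every ball of the generic fibre. This gives a principle of analytic continuation for weakly holonomic modules of such growth. The condition is optimal in every dimension at least two. For each nondecreasing sequence $(w_k)$ with $\sum 1/w_k<\infty$, we construct a simple weakly holonomic module with $m_k=O(w_k)$ which is a connection of rank one on some balls and is zero on others.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\X$ be a connected smooth formal scheme of relative dimension $n$ over a complete discrete valuation ring $\V$ of mixed characteristic, with uniformizer $\varpi$ and special fibre $X$. For each congruence level $k$, Huyghe, Schmidt and Strauch \cite{HSS} define a sheaf $\Dkq$ of differential operators. In \'etale coordinates its sections are the series
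\[ \sum_{\beta\in\mathbb N^n} f_\beta\,(\varpi^k\partial)^\beta,\qquad f_\beta\in\O_{\X,\mathbb Q},\quad f_\beta\to0 . \]
A coadmissible module over $\Di=\varprojlim_k\Dkq$ is a limit $\M=\varprojlim_k\M_k$ of coherent modules related by extension of scalars. Equivalently, it is a coadmissible $\wideparen{\D}$-module on the generic fibre $\X_K$, in the sense of Ardakov and Wadsley \cite{AW19}.

Each $\M_k$ has a characteristic cycle in $T^*X$. The weakly holonomic modules of Ardakov, Bode and Wadsley \cite{ABW} are those for which all these cycles have dimension at most $n$. On a curve, Hallopeau \cite{H2,H3} isolated among them the sub-holonomic modules. These are the modules which are integrable connections on a dense open subset; their characteristic varieties stabilize and they have finite length. In higher dimension, Reichardt \cite{Re} proves finite length results by bounding the lengths of the $\M_k$ uniformly, and Bode \cite{Bo} defines holonomicity by stability under operations. For a general weakly holonomic module, however, the multiplicities are unbounded.

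This article determines how fast they may grow if the module is to keep a basic property of holonomic $\D$-modules: on a connected space, the generic rank does not depend on where it is computed. The question is close to one raised by Ardakov \cite[\S1.8]{Ar}. He observes that the support of a coadmissible module need not be expected to be analytic, since $T^*\X_K\to\X_K$ is not proper, and suggests that a suitably large subcategory may behave better. We find that the rank is governed by an exact threshold, of the same form as in the Denjoy--Carleman theorem on quasi-analytic functions \cite[Theorem 19.11]{Ru}.

\medskip

We now state the results. Fix an integer $d$ with $n\le d\le 2n$, and suppose that the characteristic varieties of the $\M_k$ have dimension at most $d$. The main case is $d=n$, but every coadmissible module is covered by some $d$. Let $\CC(\M_k)$ be the $d$-dimensional part of the characteristic cycle. For a closed point $x\in X$, put
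\[ m_k(x)=\max\bigl(1,\ \text{multiplicity of $\CC(\M_k)$ at the point }(x,0)\bigr). \]
The multiplicity of $\CC(\M_k)$ along the zero section is nondecreasing in $k$. Its limit $\rk(\M)\in\mathbb N\cup\{\infty\}$ is the \emph{rank} of $\M$. A \emph{ball} is a closed polydisc with equal radii inside the tube of a closed point, defined over a finite extension of $K=\Frac\V$. A ball $B$ has a smooth formal model of its own, so the restriction of $\M$ to $B$ has a rank $\rk_B(\M)$. These notions are set up in section \ref{s2}. Section \ref{s3} proves two inequalities between ranks at nearby radii, and section \ref{s4} deduces the main theorem.

\begin{theorem}\label{thmA}
Let $\M$ be a coadmissible $\Di$-module of dimension at most $d$, and let $x$ be a closed point of $X$ such that
\[ \sum_k \frac1{m_k(x)}=\infty . \]
Then $\rk_B(\M)=\rk(\M)$ for every ball $B$ in the tube of $x$.
\end{theorem}

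\begin{definition}
A weakly holonomic module is \emph{quasi-analytic} if, with $d=n$, the series $\sum_k1/m_k(x)$ diverges for every closed point $x$.
\end{definition}

This class contains the modules with bounded multiplicities, and also modules of infinite rank. An example is the quotient of $\Di$ by $\prod_{i\ge1}(1-\varpi^i\partial)$ on the disc, considered in \cite[\S2.2]{H2}, for which $m_k=k$.

\begin{theorem}\label{thmB}
Let $\M$ be quasi-analytic and let $U\subset\X_K$ be a nonempty admissible open subset.
\begin{enumerate}
\item If $\M_{|U}$ is an integrable connection of rank $N\ge0$, then $\M$ has rank $N$ on $\X$ and on every ball.
\item Suppose that $\M$ has no nonzero coadmissible submodule of rank zero, for instance that it is simple of positive rank. Then a morphism from a coadmissible module to $\M$ is determined by its restriction to $U$. In particular, so is a global section of $\M$.
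\end{enumerate}
\end{theorem}

In section \ref{s5} we show that the growth condition cannot be weakened, even for simple modules.

\begin{theorem}\label{thmC}
Let $n\ge2$ and $\X=\Spf\V\langle t_1,\dots,t_n\rangle$. Let $(w_k)$ be a nondecreasing sequence of real numbers $\ge1$ with $\sum 1/w_k<\infty$. There is a simple weakly holonomic module $\M$ such that
\begin{enumerate}
\item $m_k(x)=O(w_k)$, uniformly in $x$;
\item $\M$ is zero on $\{|t_1|=1\}$;
\item $\M$ is an integrable connection of rank one on every ball in $\{|t_1|<1\}$.
\end{enumerate}
\end{theorem}

Thus, for $n\geq 2$ and a nondecreasing sequence $(w_k)$, \emph{all weakly holonomic modules with $m_k=O(w_k)$ have constant rank if and only if $\sum 1/w_k=\infty$.} The growth $k\log k$ is admissible and $k(\log k)^{1+\epsilon}$ is not. Theorem \ref{thmC} also shows that a simple module can have a non-analytic support, and that in dimension at least two a module which is a connection on a dense open subset of $\X$ need not have bounded multiplicities.

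The heuristic behind the threshold is the following. One pictures $\M_k$ as a coherent sheaf on the part $|\xi|\le|\varpi|^{-k}$ of the cotangent bundle, and the rank as a number of sheets. The rank can change only if a sheet escapes to infinity. A sheet needs a logarithmic distance of about $1/m_k$ in the base to climb one congruence level. The same reasoning underlies the Nash-Williams recurrence criterion \cite{NW}. The proofs do not use this picture, and consist in counting generators and lengths of lattices. Proposition \ref{lelong} is modelled on the monotonicity of generalized Lelong numbers \cite[Chapter III]{De}, and Lemma \ref{moser} is an iteration in the manner of De Giorgi and Moser. Hilbert polynomials for completed Weyl algebras at a fixed radius are studied in \cite{Re}.

We point out two limits. We assume throughout that a smooth formal model exists. Also, Theorem \ref{thmA} concerns the rank and does not make the support analytic; Remark \ref{rem} shows that no unbounded growth condition can do so.

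\section*{Notations}

\begin{itemize}
\item $\V$ has characteristic $(0,p)$, fraction field $K$ and perfect residue field. The valuation $v$ of $\overline K$ is normalized by $v(\varpi)=1$.
\item $\X$ is smooth, connected and quasi-compact, of relative dimension $n\ge1$. The integer $d\in[n,2n]$ is fixed, and $c=d-n$.
\item $L$ is a finite extension of $K$, enlarged when needed, with ring of integers $\O_L$, uniformizer $\varpi_L$ and residue field $\kappa$.
\item Lengths of $\O_L$-modules are normalized by $\ell(\O_L/\gamma)=v(\gamma)$.
\item Modules are left modules unless stated otherwise.
\end{itemize}

\section{Rank and multiplicities}\label{s2}

Part \ref{s21} is commutative algebra: it bounds Hilbert functions in terms of a rank and a multiplicity. Part \ref{s22} attaches these two invariants to a coadmissible module at each radius and each level.

\subsection{Counting monomials}\label{s21}

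Let $R$ be a smooth integral $\kappa$-algebra of dimension $n$, and let $T_1,\dots,T_n$ generate the ideal of a rational point. Let $E$ be a module over $R[\Xi_1,\dots,\Xi_n]$ of dimension at most $d$, generated by $u_1,\dots,u_g$. With $\m=(T,\Xi)$ and $F=\Frac R$, put
\[ e(E)=\lim_j\frac{d!}{j^d}\dim_\kappa E/\m^jE,\qquad
N(E)=\lim_j\frac{c!}{j^c}\dim_F\sum_{|\beta|\le j,\ i}F\,\Xi^\beta u_i . \]
These are integers. They do not depend on the generators and are additive in exact sequences.

A \emph{monomial} is a symbol $T^\alpha\Xi^\beta u_i$. An \emph{orthant} is the set of products of one monomial by all monomials in a given subset of the $2n$ variables. Its dimension is the size of that subset. It is \emph{horizontal} if the subset contains all the $T_i$.

\begin{lemma}\label{std}
There is a set $S$ of monomials, which is a finite disjoint union of orthants of dimension at most $d$, with the following properties.
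\begin{enumerate}
\item Exactly $e(E)$ of these orthants have dimension $d$, and at most $N(E)$ of those are horizontal.
\item If $I$ is an ideal generated by monomials in $T,\Xi$ and containing a power of $\m$, then $E/IE$ is spanned by the elements $T^\alpha\Xi^\beta u_i$ of $S$ with $T^\alpha\Xi^\beta\notin I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\gr_\m E$ is a graded quotient of $\kappa[T,\Xi]^g$. Let $S$ be its set of standard monomials for some monomial order. It is a basis of $\gr_\m E$. Being the complement of a monomial submodule, it is a finite disjoint union of orthants. The Hilbert function of $\gr_\m E$ shows that these have dimension at most $d$, and that $e(E)$ of them have dimension $d$.

In $E$, a monomial outside $S$ is a linear combination of smaller monomials of the same degree and of terms of higher degree. In $E/IE$ only finitely many monomials are nonzero, so repeating this substitution proves 2.

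Suppose that there are $N'$ horizontal orthants of dimension $d$. Consider the pairs $(\beta,i)$ occurring in them. Two different horizontal orthants share no pair, as they would otherwise meet. So there are asymptotically $N'j^c/c!$ pairs with $|\beta|\le j$. The corresponding elements $\Xi^\beta u_i$ are linearly independent over $R$. Indeed, multiply a nontrivial relation by a large power of $T_1\cdots T_n$ and keep its terms of lowest $\m$-adic order: this is a nontrivial relation between elements of $S$ in $\gr_\m E$. Hence $N'\le N(E)$.
\end{proof}

We apply this to two families of ideals. Write $e=e(E)$ and $N=N(E)$.

First let $0<\sigma\le\tau$, give $T^\alpha\Xi^\beta$ the weight $\sigma|\alpha|+\tau|\beta|$, and let $I_j$ be generated by the monomials of weight at least $j$. A $d$-dimensional orthant with $i$ directions among the $T$'s has asymptotically $j^d/(d!\,\sigma^i\tau^{d-i})$ elements of weight less than $j$. Therefore
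\begin{equation}\label{count1}
\limsup_j\frac{d!}{j^d}\dim E/I_jE\le\min\Bigl(\frac{e}{\sigma^d},\ \frac{N+e\sigma/\tau}{\sigma^n\tau^c}\Bigr).
\end{equation}

Next let $h_E(a,j)$ be the dimension of $E/\bigl((T_1^a,\dots,T_n^a)+(\Xi)^j\bigr)E$. Counting in each orthant gives, uniformly for $1\le j\le a$,
\begin{equation}\label{count2}
h_E(a,j)\le N\,a^n\frac{j^c}{c!}+e\,a^{n-1}j^{c+1}+O(a^{d-1}).
\end{equation}

\subsection{Restriction to a ball}\label{s22}

We say that a coadmissible module $\M$ has \emph{dimension at most $d$} if the characteristic varieties of the $\M_k$, $k\geq1$, do. For $d=n$ this is weak holonomicity: the grade of $\M_k$ is the codimension of its characteristic variety \cite[Theorem 3.3]{AW13}, and the grade of $\M$ is the minimum of these grades \cite[\S8]{ST}. From now on $\M$ has dimension at most $d$.

Fix an $L$-point of $\X_K$ specializing to $x$. After extending scalars and shrinking, we may write $\X=\Spf A_0$, with $A_0$ an integral $\O_L$-algebra and with \'etale coordinates $t_1,\dots,t_n$ such that $A_0/(t)=\O_L$ is the chosen point. None of the multiplicities is changed by this.

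Let $s\ge0$ and $r>2s$ be rational numbers. Choose $\lambda,\mu\in\O_L$ of valuations $s$ and $r$, with $\lambda=1$ if $s=0$, and put
\[ T_i=t_i/\lambda,\qquad \Xi_i=\mu\lambda^{-1}\partial_i . \]
For $s>0$ let $A_s=\O_L\langle T\rangle$. It is the ring of the ball $B_s=\{v(t_i)\ge s\}$ in the tube of $x$, and every ball arises in this way. Define
\[ D^\circ(s,r)=\Bigl\{\sum_\beta f_\beta\,\Xi^\beta:\ f_\beta\in A_s,\ f_\beta\to0\Bigr\},\qquad D(s,r)=D^\circ(s,r)[1/p]. \]
We have $[\Xi_i,A_s]\subset\mu\lambda^{-2}A_s$. So $D^\circ(s,r)$ is a complete ring with commutative reduction $(A_s/\varpi_L)[\Xi]$, and it is noetherian. For an integer $k$, the algebra $D(0,k)$ is $\Dkq(\X)$. The algebra of level $j$ of the ball $B_s$ is $D(s,2s+j)$.

There is a natural morphism $D^\circ(s,r)\to D^\circ(s',r')$ when $s'\ge s$ and $r'-s'\le r-s$. Set
\[ M(s,r)=D(s,r)\otimes_{D(0,k)}\M_k(\X)\qquad(k\ge r-s). \]
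This does not depend on $k$. The restriction of $\M$ to $B_s$ has $\varprojlim_rM(s,r)$ as its module of sections \cite{AW19}.

A \emph{lattice} of $M(s,r)$ is a finitely generated $D^\circ(s,r)$-submodule $\Lambda$ which spans it. Its reduction $E=\Lambda/\varpi_L\Lambda$ is a module as in part \ref{s21}, with $R=A_s/\varpi_L$. If $E$ has dimension at most $d$, we call $(s,r)$ \emph{admissible} and put
\[ N(s,r)=N(E),\qquad e(s,r)=e(E). \]
These notions do not depend on $\Lambda$. Indeed, if $\varpi_L\Lambda\subset\Lambda'\subset\Lambda$, both reductions are extensions of the same two modules, and any two lattices are joined by a chain of such pairs. They are also unchanged when $L$ is enlarged.

For an integer $k\geq1$, the pair $(0,k)$ is admissible, and $\CC(\M_k)$ is the $d$-dimensional cycle of $\gr E$ for a good filtration by the degree in $\Xi$. So $N(0,k)$ is the multiplicity of $\CC(\M_k)$ along the zero section. Moreover
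\begin{equation}\label{em}
e(0,k)\le m_k(x).
\end{equation}
To see this, let $\mathcal R$ be the Rees module of $E$, a graded module over $R[h\Xi,h]$. The finite graded $\kappa[h]$-module $\mathcal R/(T,h\Xi)^j\mathcal R$ has fibre $E/\m^jE$ at $h=1$ and fibre $\gr E/\m^j\gr E$ at $h=0$. The first has dimension at most that of the second.

We will see in section \ref{s3} that $(s,r)$ is admissible whenever $s>0$, and that $N(s,r)$ is nondecreasing in $r$. The ranks of the introduction are therefore
\[ \rk(\M)=\sup_kN(0,k),\qquad \rk_{B_s}(\M)=\sup_rN(s,r). \]

The next lemma serves to identify extensions of scalars. Finitely generated modules over $D(s,r)$ carry their canonical Banach topology.

\begin{lemma}\label{recog}
Let $D\to D'=D(s,r)$ be a morphism of algebras with dense image. Let $W$ be a $D$-module such that $D'\otimes_DW$ is finitely generated. Let $W\to W'$ be a $D$-linear map with dense image into a Banach $D'$-module. If $W\to D'\otimes_DW$ factors through a continuous linear map $W'\to D'\otimes_DW$, then $D'\otimes_DW\simeq W'$.
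\end{lemma}

\begin{proof}
By density, the map $W'\to D'\otimes_DW$ is $D'$-linear, and the natural map in the other direction is a left inverse of it. It is surjective because its image contains a generating set.
\end{proof}

Suppose for example that $d=n$ and that $\M$ is an integrable connection of rank $N$ on $B_s$. For large $r$ the $\Xi_i$ preserve an $A_s$-lattice of $\M(B_s)$. The lemma then gives $M(s,r)=\M(B_s)$, so $\rk_{B_s}(\M)=N$.

\section{Comparison of two radii}\label{s3}

We prove two inequalities, with no growth assumption. The first bounds the invariants of a smaller ball by those of a larger one. The second is less precise but works in both directions.

\subsection{A Lelong inequality}

\begin{prop}\label{lelong}
Let $(s,r)$ be admissible, let $s'>s$ and $2s'<r'\le r$. Put $\sigma=s'-s$ and $\tau=\sigma+r-r'$. Then $(s',r')$ is admissible, and
\begin{align}
\max\bigl(N(s',r'),\,e(s',r')\bigr)&\le(\tau/\sigma)^d\,e(s,r),\label{L1}\\
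N(s',r')&\le N(s,r)+(\sigma/\tau)\,e(s,r).\label{L2}
\end{align}
\end{prop}

\begin{proof}
Let $u_1,\dots,u_g$ generate a lattice $\Lambda$ of $M(s,r)$. Their images generate a lattice $\Lambda'$ of $M(s',r')$. Let $E$ and $E'$ be the reductions. The operator $T^\alpha\Xi^\beta$ is the product of $T'^\alpha\Xi'^\beta$ by a scalar whose valuation is the weight $\sigma|\alpha|+\tau|\beta|$. For an integer $j$, let $F_j\subset E'$ be the span of the monomials $T'^\alpha\Xi'^\beta u_i$ of weight less than $j$. We claim that
\begin{equation}\label{key}
\dim F_j\le\dim E/I_jE .
\end{equation}

Let $P$ be the image of $\Lambda$ in $\Lambda'/\varpi^j\Lambda'$. If $T^\alpha\Xi^\beta$ has weight at least $j$, then $T^\alpha\Xi^\beta\Lambda$ maps to zero in $P$. So $P/\varpi_LP$ is a quotient of $E/I_jE$, and $P$ is generated over $\O_L$ by $\dim E/I_jE$ elements. Now choose monomials of weight less than $j$ which form a basis of $F_j$. In $\Lambda'$ they span a free saturated $\O_L$-submodule. The corresponding elements $T^\alpha\Xi^\beta u_i$ are multiples of them by scalars of valuation less than $j$. They therefore generate in $P$ a direct sum of $\dim F_j$ nonzero cyclic modules. Over a discrete valuation ring, a submodule needs no more generators than the module. This proves \eqref{key}.

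Since $s'>0$, the module $E'$ is a finitely generated module over the polynomial ring $\kappa[T',\Xi']$. By \eqref{key} and \eqref{count1} we have $\dim F_j=O(j^d)$, so $E'$ has dimension at most $d$.

The space $F_j$ surjects onto $E'/\m^{\lceil j/\tau\rceil}E'$, so
\[ \liminf_j\, d!\,j^{-d}\dim F_j\ge e(s',r')/\tau^d . \]
Choose among the $\Xi'^\beta u_i$ a basis of $E'\otimes_{\kappa[T']}\kappa(T')$ adapted to the filtration by $|\beta|$. Their products by the $T'^\alpha$ are linearly independent over $\kappa$. Counting those of weight less than $j$ gives
\[ \liminf_j\, d!\,j^{-d}\dim F_j\ge N(s',r')/(\sigma^n\tau^c). \]
Comparing these two bounds with \eqref{key} and \eqref{count1} yields \eqref{L1} and \eqref{L2}.
\end{proof}

Starting from $(0,k)$ with $k\geq r$, we see that every pair $(s,r)$ with $s>0$ is admissible. Taking $r'=r=k$ and using \eqref{em}, we also get
\begin{equation}\label{homot}
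e(s,k)\le m_k(x)\qquad(0\le 2s<k).
\end{equation}

\subsection{Thickened fibres}

The second inequality comes from the fibre of $\M$ over a large infinitesimal neighbourhood of the centre. This fibre is common to all concentric balls, and its integral structure varies slowly with the radius.

\begin{prop}\label{fibre}
Let $s,s'\ge0$ and $\tau>0$ with $r-\tau>2\max(s,s')$. Suppose that $(s,r)$, $(s',r)$ and $(s,r-\tau)$ are admissible. Let $m\geq1$ be an upper bound for $e(s,r)$, $e(s',r)$ and $N(s,r-\tau)$, and put $\delta=m\,|s-s'|$. Then, for every real $y>0$,
\begin{equation}\label{F}
N(s,r-\tau)\le N(s',r)+C\,y+\frac{C\delta}{\tau}\Bigl(\frac{N(s,r)}{y}+1\Bigr),\qquad C=(n+1)\,(n+1)! .
\end{equation}
\end{prop}

\begin{proof}
The inequality is trivial if $y>m$, so assume that $\theta=y/m\le1$. Let $a$ be a large integer and $b=\lfloor\theta a\rfloor$. All error terms refer to $a\to\infty$, the other data being fixed.

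Let $s_-\le s_+$ be the numbers $s,s'$ in increasing order, and $\sigma=s_+-s_-$. Write $D_\pm^\circ=D^\circ(s_\pm,r)$. Choose a lattice $\Lambda_-$ of $M(s_-,r)$, and let $\Lambda_+$ be the lattice that it generates in $M(s_+,r)$. Choose $\pi\in\O_L$ of valuation $\tau$. At either radius, consider the two-sided ideal
\[ J=D_\pm^\circ\cap\pi^bD^\circ(s_\pm,r-\tau)=\Bigl\{\sum f_\beta\,\Xi^\beta\in D_\pm^\circ:\ f_\beta\in\pi^{b-|\beta|}A_{s_\pm}\text{ for }|\beta|<b\Bigr\}, \]
and the $\O_L$-module of finite length
\[ Q_\pm=\Lambda_\pm\big/\bigl(T_1^a\Lambda_\pm+\dots+T_n^a\Lambda_\pm+J\Lambda_\pm\bigr). \]
We write $Q,\Lambda,E$ for the objects at radius $s$, and $Q',E'$ for those at radius $s'$.

\medskip\noindent\emph{Step 1: there is $\gamma\in\O_L$, with $v(\gamma)\le(n+1)\sigma a+O(1)$, such that $\gamma Q$ is a subquotient of $Q'$.}

Let $P_\pm=D_\pm^\circ/\sum_iT_i^aD_\pm^\circ$. This right module consists of the series $\sum c_{\alpha\beta}T_\pm^\alpha\Xi_\pm^\beta$ with all $\alpha_i<a$ and with coefficients in $\O_L$ tending to zero. Its quotient by $P_\pm J$ is
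\[ R_\pm=\bigoplus_{\alpha_i<a,\ |\beta|<b}\bigl(\O_L/\pi^{b-|\beta|}\bigr)\,T_\pm^\alpha\Xi_\pm^\beta . \]
We have $T_-=\nu T_+$ and $\Xi_-=\nu\,\Xi_+$ with $v(\nu)=\sigma$. So $P_-$ is a right $D_-^\circ$-submodule of $P_+$, and the inclusion induces a map $f:R_-\to R_+$.

Put $\gamma_0=\nu^{na+b}$ and $P'=\{z\in P_+:\gamma_0z\in P_-\}$. This is a right $D_-^\circ$-module. It contains the monomials with $|\beta|<b$, so it surjects onto $R_+$. Inspection of coefficients shows that multiplication by $\gamma_0$ sends $P'\cap P_+J$ into $P_-J$. It thus induces a right $D^\circ_-$-linear map $g:R_+\to R_-$, and both $fg$ and $gf$ are multiplication by $\gamma_0$.

Now tensor with $\Lambda_-$ over $D_-^\circ$. We have $R_-\otimes\Lambda_-=Q_-$. The lattice $\Lambda_+$ is the quotient of the finitely generated module $D_+^\circ\otimes\Lambda_-$ by its torsion, which is killed by some nonzero $\epsilon\in\O_L$ independent of $a$. So $R_+\otimes\Lambda_-$ surjects onto $Q_+$, with kernel killed by $\epsilon$. Hence $f$ and $\epsilon g$ induce maps $Q_-\to Q_+$ and $Q_+\to Q_-$, whose two composites are multiplication by $\gamma=\epsilon\gamma_0$. This proves the claim, and gives
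\begin{equation}\label{step1}
\ell(Q)\le\ell(Q')+\ell(Q/\gamma Q).
\end{equation}

\noindent\emph{Step 2: upper bounds.}
The ideal $J$ contains $\pi^i\Xi^\beta$ for $|\beta|=b-i$. So $\pi^iQ'/\pi^{i+1}Q'$ is generated over $\O_L$ by $h_{E'}(a,b-i)$ elements for $0\le i<b$, and $\pi^bQ'=0$. Similarly $Q$ is generated by $h_E(a,b)$ elements. By \eqref{count2},
\begin{align}
\ell(Q')&\le\tau\Bigl(N(s',r)\frac{a^nb^{c+1}}{(c+1)!}+m\,a^{n-1}b^{c+2}\Bigr)+O(a^d),\label{step2a}\\
\ell(Q/\gamma Q)&\le(n+1)\sigma a\Bigl(N(s,r)\frac{a^nb^c}{c!}+m\,a^{n-1}b^{c+1}\Bigr)+O(a^d).\label{step2b}
\end{align}

\noindent\emph{Step 3: a lower bound.}
The module $G=\Lambda/J\Lambda$ is finitely generated over $A_s/\pi^b$, and $Q=G/(T_1^a,\dots,T_n^a)G$. Let $\eta$ be the generic point of $A_s/\varpi_L$, so that $(A_s)_\eta$ is a discrete valuation ring with uniformizer $\varpi_L$. We normalize lengths over it as over $\O_L$. The $T_i^a$ form a system of parameters of $A_s/\pi^b$ at the origin. The colength of a parameter ideal is at least its multiplicity, and multiplicity is additive \cite[\S14]{Ma}. Therefore
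\[ \ell(Q)\ge a^n\,\ell(G_\eta). \]

Let $u_i$ be generators of $\Lambda$, and let $\Lambda''$ be the lattice that they generate in $M(s,r-\tau)$. There $\Xi=\pi\,\Xi''$. By the definition of $J$, we have an $A_s$-linear map $G\to\Lambda''/\pi^b\Lambda''$. Choose among the $\Xi''^\beta u_i$ a basis of $(\Lambda''/\varpi_L\Lambda'')_\eta$ adapted to the filtration by $|\beta|$. These elements span a free saturated submodule of $\Lambda''_\eta$. So the corresponding elements $\Xi^\beta u_i=\pi^{|\beta|}\Xi''^\beta u_i$ with $|\beta|<b$ generate in $(\Lambda''/\pi^b\Lambda'')_\eta$ a submodule of length $\sum\tau\,(b-|\beta|)$. This submodule lies in the image of $G_\eta$. Summing, we obtain
\begin{equation}\label{step3}
\ell(Q)\ge\tau\,N(s,r-\tau)\frac{a^nb^{c+1}}{(c+1)!}-O(a^d).
\end{equation}

Insert \eqref{step2a}, \eqref{step2b} and \eqref{step3} in \eqref{step1}. Divide by $\tau a^nb^{c+1}/(c+1)!$, which is of order $a^{d+1}$, and let $a\to\infty$. We get
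\[ N(s,r-\tau)\le N(s',r)+(c+1)!\,m\theta+\frac{(n+1)\sigma}{\tau\theta}\bigl((c+1)N(s,r)+(c+1)!\,m\theta\bigr). \]
Since $c\le n$, $m\theta=y$ and $\sigma m=\delta$, this implies \eqref{F}.
\end{proof}

\begin{cor}\label{mono}
The integer $N(s,r)$ is nondecreasing in $r$, where $r$ runs over the rational numbers $>2s$ if $s>0$, and over the positive integers if $s=0$.
\end{cor}

\begin{proof}
Take $s'=s$ in \eqref{F} and let $y\to0$.
\end{proof}

\section{Constancy of the rank}\label{s4}

Both inequalities of section \ref{s3} have error terms. Since ranks are integers, an error smaller than one can be discarded, so the errors do not accumulate. We write $m_k=m_k(x)$, and $\rho(s)=\sup_rN(s,r)$ for $s\geq0$.

\subsection{Propagation from one level to the next}

\begin{lemma}\label{inward}
Let $s>0$, and let $2s<k<l$ be such that $\sum_{j=k+1}^l1/m_j>s$. Then $N(s,k)\le N(0,l)$.
\end{lemma}

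\begin{proof}
Write $s=\sigma_{k+1}+\dots+\sigma_l$ with rational numbers $0<\sigma_j<1/m_j$. Put $s_l=0$ and $s_{j-1}=s_j+\sigma_j$. By \eqref{L2} and \eqref{homot},
\[ N(s_{j-1},j-1)\le N(s_j,j)+\sigma_jm_j<N(s_j,j)+1 . \]
So $N(s_{j-1},j-1)\le N(s_j,j)$, and the lemma follows by induction.
\end{proof}

To move outwards we use Proposition \ref{fibre}. Its right-hand side contains the unknown rank $N(s,r)$, which we remove by an iteration over intermediate levels.

\begin{lemma}\label{moser}
Let $0<s_0<s_1$ and $N_0\in\mathbb N$. There is $\epsilon>0$, depending only on $n$, $s_0$ and $N_0$, with the following property. If $k>2s_1+1$ is an integer and $s,s'\in[s_0,s_1]$ satisfy $|s-s'|\le\epsilon/m_k$, then
\[ N(s',k)\le N_0\quad\Longrightarrow\quad N(s,k-1)\le N_0 . \]
\end{lemma}

\begin{proof}
Put $m=(1+1/s_0)^{2n}m_k$. By \eqref{L1} applied to $(0,k)$, the number $m$ bounds $N$ and $e$ at all pairs in $[s_0,s_1]\times[k-1,k]$. Let $\delta=m|s-s'|$, and for $i\geq0$ let
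\[ r_i=k-2^{-i},\qquad f_i=N(s,r_i)\le m . \]
Corollary \ref{mono} gives $N(s',r_i)\le N_0$. Apply \eqref{F} with $r=r_{i+1}$, $\tau=2^{-i-1}$ and $y=2^i/(4C)$:
\[ f_i\le N_0+2^i\bigl(\tfrac14+2C\delta\bigr)+z\,f_{i+1},\qquad z=8C^2\delta . \]
Suppose that $z<1/2$. Since the sequence $(f_i)$ is bounded, iterating gives
\[ f_0\le\frac{N_0}{1-z}+\frac{\frac14+2C\delta}{1-2z} . \]
The right-hand side tends to $N_0+1/4$ as $\delta\to0$. So $f_0\le N_0$ as soon as $\delta$ is less than a constant depending only on $n$ and $N_0$.
\end{proof}

\begin{lemma}\label{boundary}
For each integer $k\ge2$, we have $N(0,k-1)\le N(s',k)$ for all small enough $s'>0$.
\end{lemma}

\begin{proof}
Apply \eqref{F} with $s=0$, $r=k$, $\tau=1$ and $y=1/(4C)$. By \eqref{homot} we may take $m=\max(m_k,N(0,k-1))$, which does not depend on $s'$. The last term of \eqref{F} then tends to zero with $s'$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}

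\begin{proof}[Proof of Theorem \ref{thmA}]
We must show that $\rho(s)=\rho(0)$ for all $s>0$. As $\sum1/m_k$ diverges, Lemma \ref{inward} applies to every $k>2s$ with a suitable $l$. Hence $\rho(s)\le\rho(0)$.

Next let $s,s'>0$, and suppose that $N_0=\rho(s')$ is finite. Choose an interval $[s_0,s_1]$ with $s_0>0$ containing both, and let $\epsilon$ be given by Lemma \ref{moser}. Given $k>2s_1$, choose $l$ such that $\sum_{j=k+1}^l\epsilon/m_j>|s-s'|$. There are then rational numbers $s^{(l)}=s',\ s^{(l-1)},\dots,\ s^{(k)}=s$ in $[s_0,s_1]$ with $|s^{(j)}-s^{(j-1)}|\le\epsilon/m_j$. Starting from $N(s',l)\le N_0$ and applying Lemma \ref{moser} at the levels $l,l-1,\dots,k+1$, we find $N(s,k)\le N_0$. So $\rho(s)\le\rho(s')$, an inequality which is trivial if $\rho(s')$ is infinite. By symmetry, $\rho$ is constant on $s>0$.

Finally, Lemma \ref{boundary} shows that $\rho(0)$ is at most this constant.
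\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
After a finite extension of $K$, the set $U$ contains a ball $B$. In case 1 we have $\rk_B(\M)=N$ by the end of part \ref{s22}. Theorem \ref{thmA} gives first $\rk(\M)=N$, and then the same rank on every other ball.

For 2, let $\Nn\subset\M$ be the image of a morphism which vanishes on $U$. It is coadmissible and $\Nn_{|U}=0$. Each $\Nn_k$ is a submodule of $\M_k$, so its multiplicities are at most those of $\M_k$, and $\Nn$ is quasi-analytic. By 1 it has rank zero, so it is zero.
\end{proof}

\begin{remark}\label{rem}
In dimension $n\geq2$, no unbounded growth condition forces the support to be analytic. On the polydisc, choose integers $1\le l_1<l_2<\cdots$ and let
\[ \M=\prod_{j\ge1}\Di\big/\bigl(t_1-\varpi^j,\ \partial_2-\varpi^{-l_j},\ \partial_3,\dots,\partial_n\bigr). \]
The $j$-th factor vanishes at the levels $k<l_j$, where $1-\varpi^{l_j}\partial_2$ is a unit. At the other levels its characteristic cycle is a linear subspace with multiplicity one. So $\M$ is coadmissible and weakly holonomic, and $m_k\le\max(1,\#\{j:l_j\le k\})$ grows as slowly as we wish. The support of $\M$ contains infinitely many hyperplanes $t_1=\varpi^j$ and is not the whole polydisc.
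\end{remark}

\section{Optimality of the growth condition}\label{s5}

This section proves Theorem \ref{thmC}. We construct a connection of rank one on $\Omega=\{|t_1|<1\}$ whose connection form is large everywhere near the boundary $|t_1|=1$. Its extension by zero is then coadmissible. Here $d=n\ge2$ and $L=K$, except when we restrict to a ball. We write $D_k=D(0,k)$ and $D_k^\circ=D^\circ(0,k)$.

\subsection{Two lacunary series}

Let $q=p^2$, and let $\nu_i$ be the number of $k\geq1$ with $w_k<q^i$. Then $\sum_{i\geq1}\nu_iq^{-i}\le2\sum_k1/w_k$ is finite. For $j\ge1$ define integers
\[ \beta_j=\Bigl\lceil\sum_{i>j}(\nu_i+1)\,q^{j-i}\Bigr\rceil,\qquad a_1=\beta_1+1,\qquad a_{j+1}=a_j+1+(q-1)\beta_j . \]
We have $q\beta_j-\beta_{j+1}>\nu_{j+1}$, and both $\beta_j$ and $a_j$ are $o(q^j)$. The graphs of $s\mapsto a_j-q^js$ and $s\mapsto a_{j+1}-q^{j+1}s$ meet at the point $(s_j,\eta_j)$, where
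\[ s_j=\frac{1+(q-1)\beta_j}{(q-1)q^j},\qquad\eta_j=a_j-\beta_j-\frac1{q-1} . \]
A direct computation gives
\[ \eta_{j+1}-\eta_j=q^{j+1}(s_j-s_{j+1})=1+q\beta_j-\beta_{j+1} . \]
So $s_j$ decreases strictly to zero, $\eta_j$ increases to infinity, and $\eta_j>\nu_j$ for $j\ge2$. Moreover $\eta_j$ is never an integer. The maximum
\[ \varphi(s)=\max_{j\ge1}\,(a_j-q^js)\qquad(s>0) \]
is therefore attained by one index or by two consecutive ones.

For a large integer $k$, define $\epsilon_k$ by $\varphi(\epsilon_k)=k$. The sequence $\epsilon_k$ decreases to zero. At $\epsilon_k$ the maximum is attained by a single index $j=j(k)$, characterized by $\eta_{j-1}<k<\eta_j$. Since $k>\nu_{j-1}$ and $(w_k)$ is nondecreasing, $w_k\ge q^{j-1}$. That is,
\begin{equation}\label{growth}
q^{j(k)}\le q\,w_k .
\end{equation}

Consider the following analytic functions on $\Omega$:
\[ f_0=\sum_{j\text{ even}}\varpi^{-a_j}t_1^{q^j},\qquad f_1=\sum_{j\text{ odd}}\varpi^{-a_j}t_1^{q^j},\qquad g_1=f_1+t_2f_0',\qquad g_2=f_0 , \]
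and $g_i=0$ for $i>2$. The form $\sum g_i\,dt_i$ is closed, so the operators $\nabla_i=\partial_i+g_i$ commute. Let $U_k=\{v(t_1)\ge\epsilon_k\}$ and $M_k=\O(U_k)$. From now on $k\geq2$ is large enough for \eqref{growth} to hold and for $\epsilon_k<1$. At level $k$ we write $G_i=\varpi^kg_i$ and $Z=\varpi^{k-a_j}t_1^{q^j}$, where $j=j(k)$.

\begin{lemma}\label{domain}
The affinoid $U_k$ is the locus in $\Omega$ where $|G_1|\le1$ and $|G_2|\le1$. There is $\iota\in\{1,2\}$ such that $G_\iota-Z$ and $G_{3-\iota}$ have supremum norm less than one on $U_k$.
\end{lemma}

\begin{proof}
Consider a point with $v(t_1)=s\in(0,1]$. All terms of $f_0$ and $f_1$ have valuation at least $-\varphi(s)$, and equality holds for at most one term of each series. Each term of $f_0'$ has valuation at least $-\varphi(s)-s+v(q)$, which exceeds $-\varphi(s)$. It follows that $\min(v(g_1),v(g_2))=-\varphi(s)$. So both $G_i$ are bounded by one at this point exactly when $s\ge\epsilon_k$. The points with $v(t_1)>1$ lie in $U_k$, and there the $G_i$ are bounded by one by the maximum principle. The last assertion follows from the same estimates at $s=\epsilon_k$, where only the index $j(k)$ attains the maximum.
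\end{proof}

\subsection{The coadmissible module}

Let $M_k^\circ$ be the ring of power-bounded elements of $M_k$. As $\epsilon_k<1$, the derivations $\varpi\partial_i$ preserve $M_k^\circ$. So $\varpi^k\nabla_i$ preserves $M_k^\circ$ and acts modulo $\varpi$ as multiplication by $G_i$. This makes $M_k^\circ$ a $D_k^\circ$-module.

\begin{prop}\label{cycle}
The $D_k^\circ$-module $M_k^\circ$ is finitely generated. The characteristic cycle of $M_k$ is $q^{j(k)}[\Pi]$, where $\Pi\subset T^*X$ is an $n$-dimensional linear subspace contained in $\{t_1=0\}$.
\end{prop}

\begin{proof}
The elements $\varpi^{-\lfloor i\epsilon_k\rfloor}t_1^i$, $i\geq0$, form a topological basis of $M_k^\circ$ over $\V\langle t_2,\dots,t_n\rangle$. Since $q^j\epsilon_k=a_j-k$, multiplication by $Z$ shifts this basis by $q^j$. So the ring $E=M_k^\circ/\varpi$ is free of rank $q^j$ over $\kappa[Z,t_2,\dots,t_n]$.

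The functions $t_1$, $G_\iota-Z$ and $G_{3-\iota}$ have norm less than one, so they generate a nilpotent ideal of $E$. Filter $E$ by the powers of this ideal. On each quotient, $\Xi_\iota$ acts as $Z$, while $t_1$ and the other $\Xi_i$ act as zero. These quotients are thus finitely generated modules on the linear subspace $\Pi$ with coordinates $\Xi_\iota,t_2,\dots,t_n$, and their generic ranks add up to $q^j$. So $E$ is finitely generated over $\kappa[t,\Xi]$, with the stated cycle. Finally, $M_k^\circ$ is complete, so it is finitely generated over $D_k^\circ$.
\end{proof}

\begin{prop}\label{coad}
The natural map $D_k\otimes_{D_{k+1}}M_{k+1}\to M_k$ is an isomorphism.
\end{prop}

\begin{proof}
Let $W=D_k\otimes_{D_{k+1}}M_{k+1}$, let $u:M_{k+1}\to W$ be the canonical map, and let $W^\circ$ be the lattice generated by $u(M_{k+1}^\circ)$. Inside $M_{k+1}$, consider
\[ \Lambda_l=\sum_{\alpha_1+\alpha_2\le l}M_{k+1}^\circ\,G_1^{\alpha_1}G_2^{\alpha_2}. \]
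We have $\varpi G_i\in M_{k+1}^\circ$ and $k\geq2$. So each derivation $\varpi^k\partial_i$ sends $G_1$, $G_2$ and $M_{k+1}^\circ$ into $M_{k+1}^\circ$, and hence preserves $\Lambda_l$. The identity
\[ G_if=\varpi^k\nabla_if-\varpi^k\partial_if \]
now shows, by induction on $l$, that $u(\Lambda_l)\subset W^\circ$ for all $l$.

By Lemma \ref{domain}, $U_k$ is a Weierstrass subdomain of $U_{k+1}$, with
\[ M_k=M_{k+1}\langle Y_1,Y_2\rangle/(Y_1-G_1,\,Y_2-G_2). \]
The formula $\sum f_\alpha Y^\alpha\mapsto\sum u(f_\alpha G^\alpha)$ therefore defines a continuous extension of $u$ to $M_k$. We conclude by Lemma \ref{recog}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Proposition \ref{coad}, the $M_k$ define a coadmissible module $\M$, with $\M(\X)=\O(\Omega)$. By Proposition \ref{cycle} and \eqref{growth}, it is weakly holonomic and $m_k(x)\le q\,w_k$ for all $x$ and all large $k$. As $t_1$ is nilpotent on $M_k^\circ/\varpi$, the module $\M$ vanishes on $\{|t_1|=1\}$.

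Let $B$ be a ball in $\Omega$, with algebras $D(s,r)$. For large $r$, the connection $(\O(B),\nabla)$ is a $D(s,r)$-module. For large $k$ we have $B\subset U_k$. The map $M_k\to M(s,r)$ is continuous, and on polynomials it is given by $f\mapsto f_{|B}\cdot(1\otimes1)$. By density this formula holds for all $f$, so the map factors continuously through $\O(B)$. Lemma \ref{recog} gives $M(s,r)=(\O(B),\nabla)$. Thus $\M$ is a connection of rank one on $B$.

It remains to prove simplicity. Let $\Nn$ be a coadmissible submodule of $\M$. Then $\Nn_k(\X)$ is a closed $D_k$-submodule of $M_k$. Polynomials are dense in $M_k$, so it is an ideal. It is stable under the $\nabla_i$, hence under the $\partial_i$. Since $U_k$ is smooth and connected in characteristic zero, a nonzero function has, at each point, some derivative which does not vanish. So this ideal is zero or $M_k$. If $\Nn\ne0$, it equals $M_k$ for all large $k$, and $\Nn=\M$.
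\end{proof}

\end{document}
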